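\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\pw}{p_{\mathcal W}}
\newcommand{\pb}{p_{\mathcal B}}

\title{Exact Conditions and Rates for Zero-Waiting Load Balancing\\ with Heterogeneous Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Join-the-Fastest-Shortest-Queue (JFSQ) with $N$ exponential servers, total capacity $N$, and load $1-N^{-\alpha}$, where $0<\alpha<1$. The service rates are bounded below but otherwise arbitrary, and the buffers may be infinite. Liu and Ying proved that waiting vanishes at a polynomial rate when buffers are finite and no server is too fast. For every $\alpha$, we give a \emph{necessary and sufficient} condition on the service rates for the waiting time and the waiting probability to vanish together. Under a hypothesis weaker than theirs, we also find the true speed of convergence. For $\alpha<1/2$, both quantities are $\exp(-\Theta(N^{1-2\alpha}))$; we compute the exponent and show that no policy improves it. For $\alpha\ge1/2$, the mean waiting time has order $N^{\alpha-1}$ and is at most $(2+o(1))N^{\alpha-1}$, whatever the buffer size and the spread of the rates. For $\alpha>1/2$, under one further condition, we identify the limiting distribution of the number of waiting jobs. With finitely many server types it is a Gamma law of shape $1+\mu_{\min}/\mu_{\max}$. The proofs treat JFSQ as an ordered-entry system on the buffer positions, and combine its balance equations with Harris's correlation inequality.
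\end{abstract}

\section{Introduction}

A large server farm can run close to full utilization and still start almost every job on arrival. For identical servers under Join-the-Shortest-Queue (JSQ), this zero-waiting effect is well understood. Real clusters mix machines of very different speeds. A natural policy for them is Join-the-Fastest-Shortest-Queue (JFSQ), which breaks the ties of JSQ in favor of faster servers.

Liu and Ying \cite{LY25} gave the first heavy-traffic delay bounds for JFSQ in which every server has its own rate and the rates may grow with the number $N$ of servers. Let the rates be $\mu_1\ge\dots\ge\mu_N\ge\epsilon$, let the load be $1-N^{-\alpha}$, and let each server hold at most $b$ jobs. Their assumptions require $5\le b<\infty$ and $b\mu_1=O(N^{1-\alpha}/\log^2N)$. Their main theorem bounds both the mean waiting time and the waiting probability by
\begin{equation}\label{eq:LY}
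O\big(N^{-\alpha}+k_{\rm sub}N^{\alpha-1}\big)\quad(\alpha<\tfrac12),\qquad
O\big(k_{\rm super}N^{\alpha-1}\log N\big)\quad(\alpha\ge\tfrac12).
\end{equation}
The two factors grow with the buffer size and the heterogeneity; for instance, $k_{\rm super}$ has order $b\mu_1/\epsilon$. These are sufficient conditions and upper bounds, so they leave the following question open.

\medskip
\emph{For exactly which service rates does JFSQ achieve zero waiting, and how quickly does the waiting disappear?}
\medskip

We answer the first part for every $\alpha\in(0,1)$ and every buffer size (Theorem~\ref{thm:iff}). For the second part, we replace the first bound in \eqref{eq:LY} by a stretched exponential with the exact exponent, and the second by $(2+o(1))N^{\alpha-1}$ for the mean waiting time (Theorem~\ref{thm:rates}). We then find the exact constants for $\alpha>1/2$ (Theorem~\ref{thm:limit}). They show that moderate heterogeneity \emph{reduces} the mean waiting time, although the bounds \eqref{eq:LY} grow with it.

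\subsection*{Related Work}

For identical servers, Eschenfeldt and Gamarnik \cite{EG18} found the diffusion limit of JSQ at $\alpha=1/2$, and Braverman \cite{Bra20} carried it to the steady state. Finite-buffer bounds for other values of $\alpha$ are in \cite{LY20,LY22}. For $1/2<\alpha<1$, Zhao, Banerjee and Mukherjee \cite{ZBM} proved a Gamma limit of shape $2$. They use the observation, made by Gupta and Walton \cite{GW19} for $\alpha=1$, that the number of idle servers behaves like a fast $M/M/1$ queue. You \cite{You26} extended the Gamma limit to a class of idle-first policies by averaging idleness directly in stationarity. Our Theorem~\ref{thm:limit} rests on the same averaging principle and recovers shape $2$ when the rates are equal.

For finitely many server types, JFSQ is asymptotically optimal at fixed load \cite{WZS20,BM22} and at $\alpha=1/2$ \cite{BBM25}. B\"uke, Mukhopadhyay and Tekin \cite{BMT26} extended the case $\alpha=1/2$ to individual rates in a fixed compact interval, with a convergent empirical distribution. The limit in \cite{BBM25} already has idleness at the slowest servers and waiting jobs at the fastest. These papers do not treat $\alpha\in(0,1)\setminus\{1/2\}$ or unbounded rates, for which \cite{LY25} is the closest work.

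Our tools are the drift method \cite{ES12}, exponential Lyapunov functions \cite{Haj82}, and Harris's inequality \cite{Har77}. From \cite{LY25} we take the idea of tracking the number of idle servers among the fastest ones. Ordered entry is classical for ranked servers \cite{Naw83,SY87}; here we apply it to ranked buffer positions. For finitely many types, stability, monotonicity and a central-queue lower bound appear in \cite{BM22}. We include short proofs of the versions we need.

\section{Model and Main Results}

We use the model of \cite{LY25}. Jobs arrive as a Poisson process of rate $\lambda N$, where $\lambda=1-N^{-\alpha}$ and $\alpha\in(0,1)$ is fixed. Server $n$ works in FIFO order at exponential rate $\mu_n$. The rates may depend on $N$ and satisfy
\[
\mu_1\ge\dots\ge\mu_N\ge\epsilon,\qquad \sum_{n=1}^N\mu_n=N,
\]
for a constant $\epsilon>0$. Each server holds at most $b$ jobs, including the one in service. Here $b\in\{2,3,\dots,\infty\}$ is arbitrary and may depend on $N$. As in \cite{LY25}, we call $\alpha<1/2$ the Sub-Halfin-Whitt regime and $\alpha\ge1/2$ the Super-Halfin-Whitt regime.

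JFSQ sends an arrival to the server of smallest index among those with the shortest queue, and blocks it if the system is full. Random tie-breaking among equal rates only relabels servers and changes none of our results. Let $Q=(Q_1,\dots,Q_N)$ be the stationary queue-length vector and $Y=\sum_n(Q_n-1)^+$ the number of waiting jobs. Let $\pw$ be the probability that an arrival is not sent to an idle server, $\pb\le\pw$ the blocking probability, and $W$ the waiting time of an admitted job. By Little's law,
\begin{equation}\label{eq:little}
\E[W]=\frac{\E[Y]}{\lambda N(1-\pb)}.
\end{equation}
For comparison, we call a policy \emph{admissible} if it routes by a possibly randomized function of the current queue lengths, blocks only when the system is full, and has a stationary distribution.

Write $\Lambda=\lambda N$, $\Delta=N-\Lambda=N^{1-\alpha}$ and $K=N/\Delta=N^\alpha$. Let $M(k)=\mu_1+\dots+\mu_k$ be the capacity of the $k$ fastest servers. We interpolate $M$ linearly and set $M(x)=N$ for $x\ge N$. Heterogeneity enters through $M$ and the parameters
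\[
\chi_r=K\sum_{n=1}^N\Big(\frac{\mu_n}{N}\Big)^r\quad(r=2,3),\qquad
\ell=K\sum_{n\le N/2}\Big(\frac{\mu_n}{N-M(n)}\Big)^2 .
\]
Limits are taken as $N\to\infty$. Our first result needs no further assumption.

\begin{theorem}\label{thm:iff}
Under JFSQ, $\pw\to0$ if and only if the following condition holds.
\begin{itemize}
\item[1)] Sub-Halfin-Whitt regime: $\ \chi_3\to0\ $ and $\ \min\{M(K)/N,\ (\ell-1)^+\}\to0$.
\item[2)] Super-Halfin-Whitt regime: $\ \chi_3\to0\ $ and $\ M(K)/N\to0$.
\end{itemize}
In both regimes, $\chi_3\to0$ implies $\E[W]\to0$, whereas $\chi_3\ge9$ implies $\E[W]\ge1-4N^{\alpha-1}$. In particular, the conditions above are necessary and sufficient for $\pw$ and $\E[W]$ to vanish together.
\end{theorem}

The parameters measure wasted capacity in units of the spare capacity $\Delta$. If the fast servers have no waiting jobs, they waste about $\ell\Delta$ in the gaps between jobs. If they are resupplied whenever they hold fewer than two jobs, the waste drops to order $\chi_3\Delta$. The ratio $M(K)/N$ is the share of the traffic that the fastest $K$ servers can carry.

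Two examples with $0<\gamma<1$ illustrate the theorem. In both, the remaining servers have equal rates, and \cite{LY25} applies only when $\gamma<1-\alpha$.
\begin{itemize}
\item If one server has rate $N^\gamma$, then $\pw\to0$ exactly when $\gamma<1-\alpha/3$.
\item Suppose that half of the capacity lies in servers of rate $N^\gamma$. Both $\pw$ and $\E[W]$ vanish for $\gamma<1-\alpha$. Only $\E[W]$ vanishes for $1-\alpha<\gamma<1-\alpha/2$. Neither vanishes for $\gamma>1-\alpha/2$.
\end{itemize}

\begin{assumption}\label{as:one}
$\chi_2\to0$, that is, $\sum_n\mu_n^2=o(N^{2-\alpha})$.
\end{assumption}

Since $\chi_3\le\chi_2\le\mu_1/\Delta$, this is weaker than the assumptions of \cite{LY25} in both regimes, and it implies $\chi_3\to0$. Define
\[
\Phi=\sum_{n=1}^N\max\Big\{\log\frac{M(n)}{\lambda N},\,0\Big\}.
\]
The $j$ slowest servers have total rate between $\epsilon j$ and $j$, so
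\begin{equation}\label{eq:Phi}
(1-o(1))\frac{N^{1-2\alpha}}{2}\le\Phi\le(1+o(1))\frac{N^{1-2\alpha}}{2\epsilon}.
\end{equation}
Identical servers attain the lower end.

\begin{theorem}\label{thm:rates}
Under Assumption~\ref{as:one}, JFSQ has the following performance.
\begin{itemize}
\item[1)] Sub-Halfin-Whitt regime:
\[
\pw=e^{-(1+o(1))\Phi},\qquad \E[W]=e^{-(1+o(1))\Phi}.
\]
\item[2)] Super-Halfin-Whitt regime: for some $c=c(\epsilon)>0$ and all large $N$,
\[
\frac{c}{N^{1-\alpha}}\le\E[W]\le\frac{2+o(1)}{N^{1-\alpha}},\qquad
\frac{c}{N^{1-\alpha}}\le\pw\le(2+o(1))\frac{M(K)}N\le\frac{(2+o(1))\mu_1}{N^{1-\alpha}}.
\]
If $\alpha>1/2$, then also $\E[W]\ge(1-o(1))N^{\alpha-1}$.
\end{itemize}
The lower bounds in 1), and those on $\E[W]$ in 2), hold for every admissible policy.
\end{theorem}

A bound on $\chi_2$ is needed in part 1): every admissible policy has $\pw\ge(\chi_2/2-1)N^{-\alpha}$ (Lemma~\ref{lem:lower}). To find the exact constants in part 2), we add a condition on the very fastest servers.

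\begin{assumption}\label{as:two}
$\alpha>1/2$ and $M(\Delta)=o(M(K))$.
\end{assumption}

Since $M(K)\ge K$, this holds if $\mu_1=o(N^{2\alpha-1})$. For $\alpha\ge3/4$ it follows from Assumption~\ref{as:one}, because $M(\Delta)\le\Delta\sqrt{\chi_2N}$ by Cauchy--Schwarz. For $x>0$, let
\[
\kappa_N(x)=xK\sum_{n=1}^N\Big(\frac{\mu_n}{M(xK)+N-M(n)}\Big)^2 .
\]

\begin{theorem}\label{thm:limit}
Under Assumptions~\ref{as:one} and~\ref{as:two}, every subsequence has a further subsequence along which $\kappa_N$ converges pointwise to a continuous $\kappa:(0,\infty)\to[0,1]$. Along any such subsequence, $Y/N^\alpha$ converges in distribution to a random variable $\xi$ with density proportional to
\[
\rho(x)=\exp\Big(-x+\int_1^x\frac{\kappa(t)}t\,dt\Big),\qquad x>0.
\]
Moreover, $\E[W]\sim\E[\xi]N^{\alpha-1}$ and $\pw\sim\E[M(K\xi)]/N$.
\end{theorem}

\begin{corollary}\label{cor:gamma}
Let $\alpha>1/2$. Suppose that $\mu_1\to\mu_{\max}<\infty$, that $\mu_N\to\mu_{\min}$, and that the empirical distribution of the rates converges to a law whose support contains both limits. Then
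\[
\frac Y{N^\alpha}\Rightarrow{\rm Gamma}\Big(1+\frac{\mu_{\min}}{\mu_{\max}},\,1\Big),\qquad
\E[W]\sim\frac{1+\mu_{\min}/\mu_{\max}}{N^{1-\alpha}},\qquad
\pw\sim\frac{\mu_{\max}+\mu_{\min}}{N^{1-\alpha}}.
\]
\end{corollary}

\section{Theoretical Analysis}

Throughout, $N$ is large. The constants $c,C>0$ may depend on $\epsilon$, $\alpha$ and on auxiliary objects that have been fixed, but not on $N$, $b$ or the rates. We write $\E[X;\mathcal A]=\E[X\ind(\mathcal A)]$. The function $M$ is concave with $M(0)=0$. Hence $M(x)/x$ is nonincreasing, $M(x)\ge x$ on $[0,N]$, and $\mu_n\le M(n)/n\le N/n$.

\medskip
\noindent{\bf Roadmap:} We number the buffer positions so that JFSQ always fills the first vacant one. Every cut in this numbering gives exact balance equations (Lemmas~\ref{lem:cross}--\ref{lem:harris}). Lemma~\ref{lem:fast} shows that fast servers are rarely idle, even after the stationary law is reweighted. Lemma~\ref{lem:ssc} then confines the waiting jobs to fast servers, and Lemma~\ref{lem:lower} gives lower bounds for all policies. We derive the three theorems from these lemmas, whose proofs are in the appendices.

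\subsection{JFSQ as an Ordered-entry System}

Call position $j$ at server $n$ \emph{slot} number $(j-1)N+n$. It is occupied when $Q_n\ge j$. An arrival takes the vacant slot of smallest number, and a departure frees the highest occupied slot of its server. Let $U=\sum_n\mu_n\ind(Q_n=0)$ be the idle capacity. For an integer $0\le m\le bN$, define
\begin{align*}
H_m&=\text{the number of vacant slots among }1,\dots,m,\\
O_m&=\text{the number of occupied slots above }m,\\
D_m&=\text{the total rate of the servers with an occupied slot above }m,
\end{align*}
and put $A_m=N-U-D_m$ and $P_m=\PP(H_m=0)$. Each jump of the chain changes exactly one of $H_m$ and $O_m$:
\[
\begin{array}{ll}
H_m\to H_m-1\ \text{ at rate }\Lambda\ind(H_m>0),&\quad H_m\to H_m+1\ \text{ at rate }A_m,\\[2pt]
O_m\to O_m+1\ \text{ at rate }\Lambda\ind(H_m=0,\text{ not full}),&\quad O_m\to O_m-1\ \text{ at rate }D_m.
\end{array}
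\]
For $m=N$, we write $I=H_N$ for the number of idle servers and $D=D_N$. Then $O_N=Y$, and $P_N=\pw$ because Poisson arrivals see time averages. For $0\le n\le N$, the definitions give
\begin{gather}
A_n=M(n)-Z_n,\qquad\text{where } Z_n=\sum_{j\le n}\mu_j\ind(Q_j\ne1),\label{eq:A}\\
M(n)-M(H_{N+n})\le D\le M(Y).\label{eq:D}
\end{gather}

\begin{lemma}\label{lem:cross}
The chain is positive recurrent. For all $m$, all integers $i\ge0$ and $r\ge1$, and every nonincreasing $f:\{-1,0,1,\dots\}\to[0,\infty)$,
\begin{gather}
\Lambda\PP(H_m=i+1)=\E[A_m;H_m=i],\label{eq:cross}\\
\E[D_m]=\Lambda(P_m-\pb),\qquad \E[U]=\Delta+\Lambda\pb,\label{eq:flow}\\
\E[O_m^r]\le r!\,(NK)^{r+1}P_m/\epsilon,\label{eq:crude}\\
\E[(N-U)f(H_m)]\le\Lambda\E[f(H_m-1)].\label{eq:decr}
\end{gather}
In particular, $\lambda^i\PP(H_m=i)$ is nonincreasing in $i$.
\end{lemma}

An \emph{$m$-weight} is a nonnegative function of the state, of at most polynomial growth, that depends only on the set of occupied slots above $m$ and is nondecreasing in that set. Write $\nabla f(y)=f(y)-f(y-1)$.

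\begin{lemma}\label{lem:gen}
For every $m$-weight $g$,
\begin{equation}\label{eq:weight}
\E[(\Lambda-A_m)(H_m+1)g]\le\Lambda\E[g],\qquad\text{with equality if }g\equiv1.
\end{equation}
For every $f:\mathbb Z\to\mathbb R$ of polynomial growth and every $n\le N$,
\begin{gather}
\E[(\Lambda-A_n)(H_n+1)f(Y)]=\Lambda\E[f(Y)]-\tfrac12\E[H_n(H_n+1)D\,\nabla f(Y)],\label{eq:second}\\
\Delta\E[f(Y)]+\Lambda\E[f(Y);\text{full}]=\E[Uf(Y)]+\E[D(I+1)\nabla f(Y)].\label{eq:first}
\end{gather}
\end{lemma}

The next bound says that vacancies below a cut and jobs above it cannot both be plentiful.

\begin{lemma}\label{lem:harris}
For every $m$, $\ \E[D_m(H_m+1)]\le\Lambda$.
\end{lemma}

\subsection{Fast Servers Are Rarely Idle}

\begin{lemma}\label{lem:fast}
Fix $\delta\in(0,1)$. Let $m\le2N$, and let $g$ be an $m$-weight such that $A_m\le(1-\delta)\Lambda$ whenever $g>0$. Then $\E[gH_m^2]\le C\,\E[g;H_m=0]$. If $j\in\{1,2\}$ and $(j-1)N+n\le m$, then also
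\[
\E[g;Q_n=0]\le C(\mu_n/N)^j\,\E[g;H_m=0].
\]
The constant $C$ depends only on $\delta$.
\end{lemma}

We mostly apply this to the faster half of the servers. Put
\[
n_0=\lfloor N/2\rfloor,\qquad J=H_{n_0},\qquad U_{\rm f}=\sum_{n\le n_0}\mu_n\ind(Q_n=0),
\]
and note that $\mu_n\le2$ for $n>n_0$. Since $A_{n_0}\le M(n_0)\le(1-\epsilon/2)N$, the lemma applies to every $n_0$-weight $g$. As $\sum_n\mu_n^2/N=\chi_2\Delta$, we get
\begin{equation}\label{eq:fast}
\E[U_{\rm f}\,g]\le C\chi_2\Delta\,\E[g;J=0],\qquad \E[J^2]\le C,\qquad \PP(Q_n=0)\le \frac{C\mu_n}N\quad(n\le n_0).
\end{equation}

\subsection{State-space Collapse and Lower Bounds}

\begin{lemma}\label{lem:ssc}
For every $\delta\in(0,1)$ there is $c_\delta>0$ such that the following holds for large $N$. If positive integers $h,k\le N$ satisfy $M(k)-M(2h)\ge\delta N$ and $\chi_3+K/h\le c_\delta$, then
\[
P_{N+k}\le3e^{-h/(2K)}.
\]
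\end{lemma}

Suppose that $\chi_3\to0$. Fix $\theta\in(0,1)$ and take $k=\lfloor\theta N\rfloor$ and $h=\lfloor k/4\rfloor$. Then $M(k)-M(2h)\ge\epsilon\theta N/3$, so $P_{N+k}\le3e^{-c\Delta}$. We have $\pb\le P_{N+k}$ and $Y\le k+O_{N+k}$. Hence \eqref{eq:crude} gives, for each fixed $r$,
\begin{equation}\label{eq:tiny}
\pb+\E\big[(1+Y)^r;\,O_{N+\lfloor\theta N\rfloor}>0\big]\le e^{-c\Delta},\qquad\text{and so}\quad \E[U]=\Delta+o(1).
\end{equation}
Let $\mathcal G=\{O_{N+n_0}=0\}$. On $\mathcal G$, no queue exceeds two jobs and all waiting jobs are at servers $n\le n_0$. Thus
\begin{equation}\label{eq:good}
D\ge\mu_{n_0}Y\quad\text{and}\quad D_m\ge\epsilon O_m\ \ (m\ge N)\qquad\text{on }\mathcal G.
\end{equation}
By \eqref{eq:tiny}, the event $\mathcal G^c$ contributes $o(1)$ to the expectation of anything bounded by a fixed polynomial in $N$ and $Y$.

\begin{lemma}\label{lem:lower}
Every admissible policy satisfies
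\[
\pw\ge\frac{e^{-\Phi}}{N+1},\qquad \pw\ge\frac{\chi_2/2-1}{K},\qquad \E[W]\ge\frac{\pw}{3N}.
\]
If $\alpha\ge1/2$, then for each fixed $x>0$ it also satisfies
\[
\PP(Y\ge xK)\ge(1-o(1))\frac{e^{-x}}{1+C\sqrt N/K},\qquad C=C(\epsilon).
\]
\end{lemma}

\subsection{Proving Theorem \ref{thm:iff}}

If $\chi_3\to0$, then \eqref{eq:tiny} gives $\E[Y]\le\theta N+o(1)$ for every $\theta>0$, so $\E[W]\to0$. For the other claims we need two estimates of the wasted capacity.

\medskip
\noindent{\bf Waste with two jobs per server:}
Put $s_n=\mu_n/N$ and $w=\#\{n:Q_n\le1\}/N$, and let $a_{n,i}=\E[w;Q_n=i]$. Departures do not decrease $w$, and arrivals do not change it when $I>0$.

Consider the test function $w\ind(Q_n=0)$. An arrival lowers it by at most $w\ind(Q_n=0)$. A departure from server $n$ with $Q_n=1$ raises it by $w$, and no departure lowers it. Next consider $w(I+1)\ind(Q_n\le1)$. An arrival lowers it by at most $w\ind(Q_n\le1)$. A departure from server $n$ with $Q_n=2$ raises it by at least $w(I+1)$, and no departure lowers it. Both functions have zero mean drift, so
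\begin{equation}\label{eq:chain}
a_{n,0}\ge s_na_{n,1},\qquad a_{n,0}+a_{n,1}\ge s_n\E[w(I+1);Q_n=2].
\end{equation}
Let $1\le B\le1/s_1$ and $\tilde w=w\min\{I+1,B\}$. Then \eqref{eq:chain} gives
\[
s_n^2\E[\tilde w;Q_n\le2]\le(Bs_n^2+s_n)(a_{n,0}+a_{n,1})\le4a_{n,0},
\]
and clearly $s_n^2\E[\tilde w;Q_n\ge3]\le\E[w;Q_n\ge3]$. Multiplying by $\mu_n$ and summing over $n$, we obtain $\chi_3\Delta\E[\tilde w]\le4\E[(U+D_{2N})w]$. The equality case of \eqref{eq:weight} reads
\[
\E[(U+D_{2N})(H_{2N}+1)]=N+\Delta\E[H_{2N}].
\]
Since $Nw\le H_{2N}\le2Nw$, it follows that
\begin{equation}\label{eq:third}
\chi_3\,\E[w\min\{I+1,B\}]\le8\E[w]+4/\Delta .
\end{equation}
If $\chi_3\ge9$, the choice $B=1$ gives $\E[w]\le4/\Delta$. As $Y\ge N(1-w)$, \eqref{eq:little} yields $\E[W]\ge1-4/\Delta$.

The first inequality in \eqref{eq:chain} also holds with $w$ replaced by $1$. It then gives $\sum_n\mu_n^2\PP(Q_n=1)\le N\E[U]$. Split each rate according to whether $Q_n=0$, $Q_n\ge2$ or $Q_n=1$, and use Cauchy--Schwarz on the last part. This shows that
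\begin{equation}\label{eq:My}
M(y)\le\E[U]+\E[D]+\sqrt{yN\E[U]}\qquad(0\le y\le N).
\end{equation}

\medskip
\noindent{\bf Waste with one job per server:}
Suppose that $\mu_1=o(N)$, and let $g$ be an $n_0$-weight. For $n\le n_0$, \eqref{eq:A} and \eqref{eq:weight} give
\begin{equation}\label{eq:prefix}
(\Lambda-M(n))\E[H_ng]+\E[Z_n(H_n+1)g]\le M(n)\E[g],
\end{equation}
with equality if $g\equiv1$. Here $\epsilon N/3\le\Lambda-M(n)\le N$. Put $d_n=\mu_n-\mu_{n+1}$ for $n<n_0$ and $d_{n_0}=\mu_{n_0}$. Summation by parts over $n\le n_0$ gives
\[
\sum d_nH_n=U_{\rm f},\qquad \sum d_nZ_n=\sum\mu_n^2\ind(Q_n\ne1)=:S,
\]
\[
\sum\frac{d_nM(n)}{\Lambda-M(n)}=\sum\frac{\Lambda\mu_n^2}{(\Lambda-M(n))(\Lambda-M(n-1))}=(1+o(1))\ell\Delta .
\]
Multiply \eqref{eq:prefix} by $d_n/(\Lambda-M(n))\ge0$ and sum. Since $0\le H_n\le J$, we get
\begin{align}
\E[U_{\rm f}\,g]+\E[Sg]/N&\le(1+o(1))\ell\Delta\,\E[g],\label{eq:wasteup}\\
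\E[U_{\rm f}]+C\,\E[S(J+1)]/N&\ge(1-o(1))\ell\Delta.\label{eq:wastelow}
\end{align}

\medskip
\noindent{\bf Sufficiency:}
Let $\chi_3\to0$, so that $\mu_1=o(N)$. It is enough to show that
\begin{equation}\label{eq:enough}
\sum_{n\le BK}\mu_n\PP(Q_n\ge2)=o(N)\qquad\text{for every fixed }B.
\end{equation}
Indeed, fix $\delta<\epsilon/2$ and $B>2/c_\delta$, and put $h=\lceil BK\rceil$. Let $k$ be the least integer with $M(k)\ge M(2h)+\delta N$. It is at most $N$, because $N-M(2h)\ge\epsilon(N-2h)$. By \eqref{eq:flow},
\[
\Lambda(\pw-P_{N+k})=\sum_{n\le k}\mu_n\PP(Q_n=2)\le\sum_{n\le2h}\mu_n\PP(Q_n\ge2)+\delta N+\mu_1 .
\]
So \eqref{eq:enough} and Lemma~\ref{lem:ssc} give $\limsup\pw\le\delta+3e^{-B/2}$, which can be made arbitrarily small.

If $M(K)=o(N)$, then \eqref{eq:enough} follows from concavity. By passing to subsequences, it remains to treat the case $\alpha<1/2$ and $\limsup\ell\le1$. Fix $\eta\in(0,1)$ and let $z=\Lambda/(\Lambda+\eta\Delta)$, so that $\eta/K\le1-z=o(1)$. By \eqref{eq:decr},
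\[
\E[Uz^I]\ge(1-\eta)\Delta\E[z^I].
\]
We have $U\le U_{\rm f}+2I$, and $Iz^I\le K/\eta=o(\Delta)$ because $\alpha<1/2$. The $n_0$-weight $g=z^{I-J}$ satisfies $0\le g-z^I\le(1-z)J$, and $\E[J]\le C$. Therefore $\E[U_{\rm f}\,g]\ge(1-\eta)\Delta\E[g]-o(\Delta)$. Comparison with \eqref{eq:wasteup} gives $\E[Sg]\le(\eta+o(1))N\Delta$. Finally, $1-g\le(1-z)I$, so Cauchy--Schwarz and Lemma~\ref{lem:harris} yield
\[
\sum_{n\le BK}\mu_n\PP(Q_n\ge2)\le\sqrt{BK\,\E[Sg]}+(1-z)\E[DI]\le\big(\sqrt{B\eta}+o(1)\big)N .
\]
Since $\eta$ is arbitrary, \eqref{eq:enough} holds.

\medskip
\noindent{\bf Necessity:}
Let $\pw\to0$. By \eqref{eq:flow}, $\E[D]$ and $\E[U]$ are $o(N)$. Then \eqref{eq:My} with $y=1$ gives $\mu_1=o(N)$. Since $D\ge\epsilon N(1-w)$, we have $w\to1$ in probability. Since $\PP(I=i)\le\lambda^{-i}\pw$, we have $I\to\infty$ in probability. Thus \eqref{eq:third} gives $\limsup\chi_3\le8/B$ for every $B$, and so $\chi_3\to0$. Now \eqref{eq:tiny} applies, and \eqref{eq:My} becomes
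\begin{equation}\label{eq:Meta}
M(\eta K)\le(\sqrt\eta+o(1))N\qquad\text{for fixed }\eta>0 .
\end{equation}

Suppose that $M(K)\ge aN$ along a subsequence, where $a>0$. We claim that $I/K\to\infty$ in probability along it. If not, then $\PP(I\le BK)\ge a'>0$ along a further subsequence, for some $B$. Put $H=H_{N+\lceil K\rceil}\le I+2K$ and $\eta=a^2/4$. As $\lambda^i\PP(H=i)$ is nonincreasing,
\[
\PP(H\le\eta K)\ge\frac{\eta}{B+3}\sum_{i\le(B+2)K}\lambda^i\PP(H=i)\ge\frac{\eta a'}{B+3}\lambda^{(B+2)K}.
\]
The right side stays bounded away from zero. On $\{H\le\eta K\}$, \eqref{eq:D} and \eqref{eq:Meta} give $D\ge(a/2-o(1))N$. This contradicts $\E[D]=o(N)$ and proves the claim.

If $\alpha\ge1/2$, the claim contradicts $\E[I]\le\E[U]/\epsilon=O(K)$. Hence $M(K)=o(N)$.

If $\alpha<1/2$, note that $S\le\sum_{n\le n_0}\mu_n^2\le\ell N\Delta$. The claim, \eqref{eq:fast} and Lemma~\ref{lem:harris} give
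\[
\E[S]\le\sum_{n\le n_0}\mu_n^2\big(\PP(Q_n=0)+\PP(I<K)\big)+\mu_1\E[D;I\ge K]\le o(\ell N\Delta)+\mu_1\Delta .
\]
By Cauchy--Schwarz, $\E[S(J+1)]\le C\sqrt{\ell N\Delta\,\E[S]}=o((\ell+1)N\Delta)$. Since $\E[U_{\rm f}]\le\Delta+o(1)$, \eqref{eq:wastelow} gives $\ell\le1+o(1)$ along the subsequence. So $M(K)/N$ and $(\ell-1)^+$ cannot both stay away from zero along any subsequence. \qed

\subsection{Proving Theorem \ref{thm:rates}}

\subsubsection*{Sub-Halfin-Whitt regime}

By \eqref{eq:Phi}, powers of $N$ are $e^{o(\Phi)}$. Lemma~\ref{lem:lower} therefore gives the lower bounds. By \eqref{eq:crude}, $\E[Y]\le(NK)^2\pw/\epsilon$, so it remains to bound $\pw=P_N$ from above. We do this by a recursion from $P_{n-1}$ to $P_n$.

Fix $\eta\in(0,1/4)$ and let $n_1$ be the least $n$ with $M(n-1)\ge\Lambda+2\eta\Delta$. Then $n_0<N-\Delta/\epsilon\le n_1-1<N$. For $n_1\le n\le N$, put
\[
z=z_n=\frac{\Lambda}{M(n-1)-\eta\Delta}\in[\lambda,\,1-\eta/K],\qquad H=H_{n-1},\qquad F=z^H\ind(Q_n\ge1).
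\]
An arrival multiplies $F$ by $1/z$ if $H>0$. It raises $F$ by one if $H=Q_n=0$, and otherwise leaves $F$ unchanged. A departure that increases $H$ multiplies $F$ by $z$, and no departure increases $F$. Hence
\[
0\le\Lambda(1/z-1)(\E[F]-P_n)+\Lambda(P_{n-1}-P_n)-(1-z)\E[A_{n-1}F].
\]
By \eqref{eq:A}, $\Lambda/z-A_{n-1}=Z_{n-1}-\eta\Delta$, and $Z_{n-1}\le U_{\rm f}+2H+D$. Rearranging,
\begin{equation}\label{eq:rec}
\Lambda(P_n/z-P_{n-1})\le(1-z)\,\E\big[\big((U_{\rm f}-\tfrac{\eta\Delta}2)+(2H-\tfrac{\eta\Delta}2)+D\big)F\big].
\end{equation}
We bound the three terms in turn.
\begin{itemize}
\item The $n_0$-weight $g=z^{H-J}\ind(Q_n\ge1)$ dominates $F$ and equals $F$ on $\{J=0\}$. So \eqref{eq:fast} gives $\E[U_{\rm f}F]\le C\chi_2\Delta\E[F]$, and the first term is nonpositive for large $N$.
\item By \eqref{eq:flow}, $\epsilon\PP(Q_n\ge1)\le\E[D_{n-1}]\le\Lambda P_{n-1}$. The second term is therefore at most
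\[
2Nz^{\eta\Delta/4}\PP(Q_n\ge1)\le\omega\Lambda P_{n-1},\qquad\text{where }\omega=\frac{2N}{\epsilon}e^{-\eta^2N^{1-2\alpha}/4}.
\]
\item The third term is at most $\E[D]\le\Lambda\pw$.
\end{itemize}
Thus $P_n\le(z+\omega)P_{n-1}+z(1-z)\pw$. In terms of $R_n=P_n-\pw\ge0$, this reads
\[
R_n+\big((1-z_n)^2-\omega\big)\pw\le(z_n+\omega)R_{n-1}.
\]
The number $\omega$ is smaller than every power of $1/N$, so $(1-z_n)^2-\omega\ge\eta^2/(2K^2)$. We drop the $\pw$ term for $n<N$, keep it for $n=N$, and iterate:
\[
\pw\le\frac{2K^2}{\eta^2}\prod_{n=n_1}^N(z_n+\omega)\le\frac{4K^2}{\eta^2}\prod_{n=n_1}^Nz_n .
\]
At most $\Delta/\epsilon+1$ indices contribute to $\Phi$, and each has $\mu_n\le2$. Such an index contributes at most $(2\eta\Delta+2)/\Lambda$ if $n<n_1$, and at most $\log(1/z_n)+(\eta\Delta+2)/\Lambda$ if $n\ge n_1$. Hence
\[
\sum_{n\ge n_1}\log(1/z_n)\ge\Phi-3\eta N^{1-2\alpha}/\epsilon .
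\]
Since $\eta$ is arbitrary, \eqref{eq:Phi} gives $\pw\le e^{-(1-o(1))\Phi}$.

\subsubsection*{Super-Halfin-Whitt regime}

We have $U\le U_{\rm f}+\mu_{n_0}I$, and $Y^r$ is an $n_0$-weight. By \eqref{eq:fast} and \eqref{eq:good},
\begin{equation}\label{eq:UY}
\E[UY^r]\le C\chi_2\Delta\E[Y^r]+\E[DIY^{r-1}]+o(1)\qquad(r=1,2).
\end{equation}
Take $f(y)=y$ in \eqref{eq:first}, and use \eqref{eq:UY} and Lemma~\ref{lem:harris}:
\[
(1-C\chi_2)\Delta\E[Y]\le2\E[D(I+1)]+o(1)\le2\Lambda+o(1).
\]
So $\E[Y]\le(2+o(1))K$, and \eqref{eq:little} gives the upper bound on $\E[W]$. By \eqref{eq:flow}, \eqref{eq:D} and Jensen's inequality,
\[
\Lambda(\pw-\pb)=\E[D]\le M(\E[Y])\le(2+o(1))M(K).
\]
This is the upper bound on $\pw$, since $\pb\le e^{-c\Delta}$.

Integrate the last bound of Lemma~\ref{lem:lower} over $x$, using Fatou's lemma. For every admissible policy this gives $\E[Y]\ge cK$, and $\E[Y]\ge(1-o(1))K$ if $\alpha>1/2$. The lower bounds on $\E[W]$ follow. Under JFSQ, \eqref{eq:good} also gives $\Lambda\pw\ge\E[D]\ge\epsilon\E[Y]-o(1)$. \qed

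\subsection{Proving Theorem \ref{thm:limit}}

Put $T_n=N-M(n)$ and $\xi_N=Y/K$. The indices $n\le n_0$ contribute at most $Cx\chi_2$ to $\kappa_N(x)$. The others have $\mu_n\le2=o(M(xK))$. So, locally uniformly in $x>0$,
\begin{equation}\label{eq:kappa}
\kappa_N(x)=(1+o(1))\,xK\sum_{n>n_0}\mu_n\Big(\frac1{M(xK)+T_n}-\frac1{M(xK)+T_{n-1}}\Big)+o(1).
\end{equation}
By telescoping, the sum is at most $\mu_{n_0}/M(xK)\le1/(xK)$. Thus $\kappa_N\le1+o(1)$. Also, $\kappa_N(x)/x$ is nonincreasing and $x\kappa_N(x)$ is nondecreasing, so the $\kappa_N$ are equicontinuous on compact sets. This proves the first assertion and shows that pointwise convergence is locally uniform. From now on, $\kappa_N\to\kappa$. We shall compute $\E[U\phi(\xi_N)]$ in two ways for smooth $\phi$.

\medskip
\noindent{\bf Moment bounds:}
Since $U\ge\epsilon I$, we have $(\Delta-U)(I+1)\le C\Delta^2\le CN$. So \eqref{eq:weight} with $m=N$ and $g=Y$ gives $\E[D(I+1)Y]\le CN\E[Y]\le CNK$. Now \eqref{eq:first} with $f(y)=y^2$ and \eqref{eq:UY} give $\E[\xi_N^2]\le C$. Hence $(\xi_N)$ is tight and uniformly integrable. By Lemma~\ref{lem:lower}, no limit point has an atom at $0$.

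Multiply \eqref{eq:cross}, with $m=N$, by $(i+1)(i+2)$ and sum over $i$. As $\E[I]\le C\Delta$,
\[
\E[(U+D-\Delta)(I+1)(I+2)]=2\Lambda\E[I+1]\le CN\Delta .
\]
We have $\Delta\le U/2$ unless $I\le2\Delta/\epsilon$, and $\Delta^3\le N\Delta$. This gives the first bound below. The second follows by Cauchy--Schwarz and $\E[U]\le C\Delta$:
\begin{equation}\label{eq:Imom}
\E[(U+D)(I+1)^2]\le CN\Delta,\qquad \E[(U+\Delta)(I+1)]\le C\Delta\sqrt N=o(N).
\end{equation}

\medskip
\noindent{\bf Waiting jobs fill the fastest servers:}
We show that, for each $a\in(0,1)$,
\begin{equation}\label{eq:fill}
\E\big[1-D/M(Y);\ a\le\xi_N\le1/a\big]\to0 .
\end{equation}
Fix $\delta\in(0,a)$. Finitely many events $\mathcal C_j=\{(j+1)\delta\le\xi_N<(j+2)\delta\}$, $j\ge0$, cover the range. Put $k=\lfloor j\delta K\rfloor$. On $\mathcal C_j\cap\mathcal G$ we have $D_{N+k}\ge\epsilon(Y-k)\ge\epsilon\delta K$. So Lemma~\ref{lem:harris} gives $\E[H_{N+k};\mathcal C_j\cap\mathcal G]\le\Delta/(\epsilon\delta)$. On $\mathcal C_j\cap\{\xi_N\ge a\}$, \eqref{eq:D} and concavity give
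\[
0\le1-\frac D{M(Y)}\le\frac{Y-k}Y+\frac{M(H_{N+k})}{M(Y)}\le\frac{3\delta}a+\Big(1+\frac{H_{N+k}}\Delta\Big)\frac{M(\Delta)}{aM(K)} .
\]
By Assumption~\ref{as:two}, the limit superior in \eqref{eq:fill} is at most $3\delta/a$. Now let $\delta\to0$.

\medskip
\noindent{\bf Averaging the idle capacity:}
Let $|f|\le C$ and $|\nabla f|\le C/K$, and let $n_0\le n\le N$. On $\mathcal G$, \eqref{eq:A} gives $|\Lambda-A_n-T_n-D|\le U+\Delta$. Since $H_n\le I$, \eqref{eq:second} and \eqref{eq:Imom} give, uniformly in $n$,
\begin{equation}\label{eq:avg}
\E[(T_n+D)(H_n+1)f(Y)]=N\E[f(Y)]+o(N).
\end{equation}
Fix a $C^2$ function $\phi$ supported in $[a,1/a]$. Use \eqref{eq:first} with $f(y)=\phi(y/K)$, and evaluate its last term by applying \eqref{eq:avg}, with $n=N$, to $K\nabla f$. The result is
\begin{equation}\label{eq:way1}
\E[U\phi(\xi_N)]=\Delta\E[\phi(\xi_N)-\phi'(\xi_N)]+o(\Delta).
\end{equation}

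Next take $f(y)=K\phi(y/K)/(T_n+M(y))$. It satisfies the two bounds on $f$ uniformly in $n$, because $M(y)\ge y$ and $\mu_y\le M(y)/y$. Dividing \eqref{eq:avg} by $K$,
\[
\E\Big[\phi(\xi_N)(H_n+1)\frac{T_n+D}{T_n+M(Y)}\Big]=\E\Big[\frac{N\phi(\xi_N)}{T_n+M(Y)}\Big]+o(\Delta).
\]
The fraction on the left lies in $[D/M(Y),1]$. By \eqref{eq:good} and \eqref{eq:Imom}, $\E[(I+1)^2;\xi_N\ge a]\le C\Delta^2$. So Cauchy--Schwarz and \eqref{eq:fill} show that the left side is $\E[\phi(\xi_N)H_n]+o(\Delta)$, uniformly in $n$. Now
\[
U=U_{\rm f}+\sum_{n>n_0}\mu_n(H_n-H_{n-1}),\qquad \E[U_{\rm f}]=o(\Delta).
\]
The sum is a linear combination of $H_{n_0},\dots,H_N$ whose coefficients have absolute sum $2\mu_{n_0+1}\le4$. With \eqref{eq:kappa}, we conclude that
\begin{equation}\label{eq:way2}
\E[U\phi(\xi_N)]=\Delta\E[\phi(\xi_N)\kappa_N(\xi_N)/\xi_N]+o(\Delta).
\end{equation}

\medskip
\noindent{\bf Identifying the limit:}
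Let $\pi$ be a limit point of the laws of $\xi_N$. Since $\rho'/\rho=\kappa(x)/x-1$, \eqref{eq:way1} and \eqref{eq:way2} give $\int(\phi\rho)'\rho^{-1}\,d\pi=0$. By approximation, this holds for all $\phi\in C_c^1(0,\infty)$. So $\rho^{-1}d\pi$ has zero distributional derivative on $(0,\infty)$ and is a multiple of Lebesgue measure. As $\pi(\{0\})=0$, we get $\xi_N\Rightarrow\xi$. Uniform integrability and \eqref{eq:little} give the claim on $\E[W]$.

The functions $x\mapsto M(Kx)/M(K)$ are concave and lie between $\min\{1,x\}$ and $\max\{1,x\}$. They are therefore equicontinuous on compact subsets of $(0,\infty)$. Uniform integrability and \eqref{eq:fill} now give $\E[D]\sim\E[M(K\xi_N)]\sim\E[M(K\xi)]$. By \eqref{eq:flow}, this is the claim on $\pw$. \qed

\begin{proof}[Proof of Corollary \ref{cor:gamma}]
The rates are bounded, so both assumptions hold. The hypotheses give $M(xK)\sim\mu_{\max}xK$. In \eqref{eq:kappa}, the indices $n\le N-\sqrt{NK}$ contribute $O(\sqrt{K/N})$, and $\mu_n\to\mu_{\min}$ uniformly over the others. Telescoping gives $\kappa\equiv\mu_{\min}/\mu_{\max}$. Thus $\rho(x)=x^\kappa e^{-x}$ and $\E[\xi]=1+\kappa$.
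\end{proof}

\section{Conclusion}

We have characterized the service rates for which JFSQ achieves zero waiting, for every $\alpha\in(0,1)$ and every buffer size. Under a second-moment condition, we found the exact decay exponent for $\alpha<1/2$ and the exact order of the mean waiting time for $\alpha\ge1/2$. No admissible policy improves either one.

Three points remain open. Our criterion for $\E[W]\to0$ alone is sharp only up to a constant, since it does not decide the case in which $\chi_3$ tends to a limit in $(0,9)$. For $1/2<\alpha<3/4$, the exact constants rely on Assumption~\ref{as:two}. For $\alpha=1/2$ we determine only the order of $\E[W]$; with bounded rates, the diffusion limits of \cite{BBM25,BMT26} give finer information.

\appendix

\section{Balance Equations}

Let $G$ be the generator. The total jump rate is at most $2N$, so $\E[GV]=0$ for every integrable $V$.

\begin{proof}[Proof of Lemma \ref{lem:cross}]
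The chain is irreducible. Since $\min_nq_n\le\sum_n\mu_nq_n/N$, we have $G\sum_nq_n^2\le2N-2(1-\lambda)\sum_n\mu_nq_n$. Foster's criterion gives positive recurrence.

Equating the flows into and out of $\{H_m\le i\}$ gives \eqref{eq:cross}. The monotonicity claim follows from $A_m\le N$. Equating the flows for $\{O_m\le i\}$ and summing over $i$ gives the formula for $\E[D_m]$. Its case $m=0$ is the formula for $\E[U]$.

If $H_{m+N}=0$, then $D_m=N$. So $NP_{m+N}\le\E[D_m]\le\Lambda P_m$. If $O_m>jN$, then $m+jN<bN$ and $D_{m+jN}\ge\epsilon$. Hence $\PP(O_m>jN)\le N\lambda^jP_m/\epsilon$. Now \eqref{eq:crude} follows from $\sum_{j\ge0}(j+1)^r\lambda^j\le r!K^{r+1}$.

Finally, multiplying \eqref{eq:cross} by $f(i)$ and summing gives $\E[A_mf(H_m)]=\Lambda\E[f(H_m-1);H_m\ge1]$. Adding $\E[D_mf(H_m)]\le\Lambda f(-1)P_m$ gives \eqref{eq:decr}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gen}]
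By \eqref{eq:crude}, functions of polynomial growth are integrable. Let $g$ depend only on the slots above $m$, and put $V=gH_m(H_m+1)/2$. An arrival changes $V$ by $-gH_m$, also when $H_m=0$. A departure from a slot at most $m$ changes $V$ by $g(H_m+1)$. A departure from a higher slot changes only $g$. If $g$ is an $m$-weight, this last change is nonpositive, which gives \eqref{eq:weight}. If $g=f(Y)$ and $m\le N$, the change in $g$ is $-\nabla f(Y)$ and occurs at rate $D$, which gives \eqref{eq:second}.

For \eqref{eq:first}, take $V=\sum_{0\le y<Y}f(y)-If(Y)$. An admitted arrival changes $V$ by $f(Y)$. A departure that empties a server changes it by $-f(Y)$. Any other departure changes it by $-f(Y)+(I+1)\nabla f(Y)$. The two kinds of departure have rates $N-U-D$ and $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harris}]
We use the following theorem of Harris \cite{Har77}. Suppose that a continuous-time Markov chain on a finite partially ordered set is stochastically monotone, jumps only between comparable states, and starts from a fixed state. Then, at every time, any two nondecreasing functions of the chain have nonnegative covariance.

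Order the states by inclusion of their sets of occupied slots. Every jump is between comparable states. Drive two copies $q\le q'$ by the same arrival and service clocks. Departures preserve the order. If an arrival fills slot $s$ in $q$, then all lower slots are occupied in $q'$, so $s$ is occupied in $q'$ after the arrival. Hence the chain is monotone.

Both $U$ and $H_m$ are bounded and nonincreasing. For finite $b$, starting from the empty state, their covariance is therefore nonnegative at each time $t$. The same holds for $b=\infty$ by letting $b\to\infty$, since the two chains agree on $[0,t]$ if at most $b$ jobs arrive. Letting $t\to\infty$ and using $\E[U]\ge\Delta$, we get $\E[(U-\Delta)(H_m+1)]\ge0$. Subtracting this from the equality case of \eqref{eq:weight} proves the lemma.
\end{proof}

\section{Fast Servers Are Rarely Idle}

\begin{proof}[Proof of Lemma \ref{lem:fast}]
Let $V=g(1+\delta)^{H_m}$. No jump increases $g$ while $H_m>0$. So on $\{H_m>0\}$,
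\[
GV\le\Lambda V\Big(-\frac\delta{1+\delta}+(1-\delta)\delta\Big)\le-\gamma NV,\qquad \gamma=\delta^3/4,
\]
where we used $\lambda\ge1/2$. Let $\mathcal A\subseteq\{H_m>0\}$ be a set that the chain can enter only by a departure. On $\mathcal A$ we have $G(V\ind_{\mathcal A})\le GV$. Off $\mathcal A$, the drift of $V\ind_{\mathcal A}$ is at most $2V$ times the rate of entry, because a departure at most doubles $V$. Apply $\E[G(V\ind_{\mathcal A})]=0$ to $\mathcal A=\{H_m>0\}$ and to $\mathcal A=\{Q_n\le i\}$ with $0\le i<j$:
\[
\gamma N\,\E[V;H_m>0]\le2N\,\E[g;H_m=0],\qquad
\gamma N\,\E[V;Q_n\le i]\le2\mu_n\E[V;Q_n=i+1].
\]
The first inequality gives $\E[V]\le C\E[g;H_m=0]$, and hence the bound on $\E[gH_m^2]$. The second, used for $i=0,\dots,j-1$, gives $\E[V;Q_n=0]\le C(\mu_n/N)^j\E[V]$. As $g\le V$, the lemma follows.
\end{proof}

\section{State-space Collapse}

\begin{proof}[Proof of Lemma \ref{lem:ssc}]
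Put $H=H_{N+k}$, $H'=H_{N+h}$, $z=\Lambda/(N-\Delta/2)$ and $f(i)=(z^i-z^h)^+$. The difference $H-H'$ counts the servers $n\in(h,k]$ with $Q_n\le1$. So $g=f(H-H')$ is an $(N+h)$-weight. It dominates $f(H)$ and equals $f(H)$ when $H'=0$.

If $g>0$, fewer than $h$ of those servers have $Q_n\le1$. Then $D_{N+h}\ge M(k)-M(2h)\ge\delta N$, so $A_{N+h}\le(1-\delta/2)\Lambda$ and Lemma~\ref{lem:fast} applies. Since $U\le\sum_{n\le h}\mu_n\ind(Q_n=0)+(N/h)H'$, it gives
\[
\E[Uf(H)]\le\E[Ug]\le C\Big(\sum_n\frac{\mu_n^3}{N^2}+\frac Nh\Big)\E[g;H'=0]\le C\Big(\chi_3+\frac Kh\Big)\Delta\,\E[f(H)].
\]
Choose $c_\delta=1/(4C)$. We have $f(i-1)\le f(i)/z+(1/z-1)z^h$ for all $i\ge0$. Therefore \eqref{eq:decr} yields
\[
(N-\Delta/4)\E[f(H)]\le\Lambda\E[f(H-1)]\le(N-\Delta/2)\E[f(H)]+\Delta z^h/2 .
\]
So $\E[f(H)]\le2z^h$, and $\PP(H=0)\le\E[z^H]\le3z^h$. Finally, $z\le1-1/(2K)$.
\end{proof}

\section{Lower Bounds for All Policies}

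\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $u_i$ be the probability that an arrival sees $I=i$ and is not sent to an idle server. Then $u_0=\PP(I=0)$ and $\sum_iu_i=\pw$. Flow balance for $\{I\le i\}$ gives
\[
\Lambda\big(\PP(I=i+1)-u_{i+1}\big)\le M(N-i)\PP(I=i).
\]
Any product of ratios $M(n)/\Lambda$ over distinct $n$ is at most $e^\Phi$. Iteration therefore gives $\PP(I=i)\le e^\Phi\pw$. Summing over $0\le i\le N$ proves the first bound.

Flow balance gives $\E[U]=\Delta+\Lambda\pb$, $\E[D]=\Lambda(\pw-\pb)$ and $\mu_n\PP(Q_n=1)\le N\PP(Q_n=0)$ for every admissible policy. The last inequality implies $\mu_n/N\le2\PP(Q_n=0)+\PP(Q_n\ge2)$. Multiplying by $\mu_n$ and summing, we get $\chi_2\Delta\le2\E[U]+\E[D]\le2\Delta+2N\pw$. This is the second bound. The third follows from $D\le NY$, $\pb\le\E[Y]$ and \eqref{eq:little}.

For the last bound, put $X=Y-I=\sum_nQ_n-N$ and $i^-=\max\{-i,0\}$. For $-N<i\le(b-1)N$,
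\[
\Lambda\PP(X=i-1)=\E[N-U;X=i]\le(N-\epsilon i^-)\PP(X=i).
\]
Define $v(0)=1$ and $v(i)/v(i-1)=\Lambda/(N-\epsilon i^-)$. Then $\PP(X=i)/v(i)$ is nondecreasing, so $X$ stochastically dominates the law proportional to $v$ on $\{-N,\dots,N\}$. For $i\ge0$,
\[
v(i)=\lambda^i,\qquad v(-i)\le\exp\Big(\frac{i\Delta}\Lambda-\frac{\epsilon i(i-1)}{2N}\Big).
\]
As $\Delta\le\sqrt N$, the negative indices have total weight at most $C\sqrt N$. Hence
\[
\PP(Y\ge xK)\ge\PP(X\ge xK)\ge\frac{\sum_{xK\le i\le N}\lambda^i}{K+C\sqrt N}=(1-o(1))\frac{Ke^{-x}}{K+C\sqrt N}.\qedhere
\]
\end{proof}

\end{document}
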